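\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\title{When Does the Melnikov Criterion Predict Forced Responses? Backbone Curves without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The Melnikov function of a conservative periodic orbit measures the work done along that orbit by small damping and periodic forcing. Cenedese and Haller showed that its simple zeros produce forced responses if the orbit is normal, a nondegeneracy condition that fails at branch points of backbone curves. Here we determine when the criterion holds without normality. In a real-analytic mechanical system, finitely many half-branches of conservative periodic orbits meet at any given orbit, and each carries an integer index. We prove that sign changes of the Melnikov function produce responses for all continuous perturbations if and only if one of these indices is nonzero. For smooth perturbations, this condition is sufficient, is necessary in corank one, and is not necessary in general. Finally, for monoharmonic forcing and a confining potential, we prove that a connected set of responses follows the backbone of each excited, nonresonant mode up to phase quadrature, however degenerate the orbits along the way may be.
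\end{abstract}

\section{Introduction}
The resonances of a lightly damped structure tend to lie along families of periodic orbits of its conservative limit. These families are known as nonlinear normal modes, and their amplitude-frequency plots as backbone curves \cite{Rosenberg,Kerschen}. Energy balance \cite{Hill} and phase-resonance testing \cite{Peeters,Volvert} both rest on this observation. Backbone curves, however, bifurcate \cite{Cammarano}, and near modal interactions the forced response may change branch or break into isolated pieces \cite{Kuether,Renson}. Spectral submanifolds give a rigorous description of the response near the equilibrium \cite{Breunung}, but these phenomena also occur far from it.

At arbitrary amplitudes, the main rigorous result is due to Cenedese and Haller \cite{CH}. Building on work of Rhouma and Chicone \cite{RC}, they extended the planar method of Melnikov \cite{Melnikov} to any number of degrees of freedom. By their Theorem 3.1, a conservative periodic orbit persists smoothly if a scalar Melnikov function has a simple zero and the orbit is normal in the sense of \cite{SM}. Their subsequent stability analysis \cite{CH2} keeps both assumptions. Degenerate orbits and resonance interactions are left open in the conclusion of \cite{CH}, where a multi-dimensional bifurcation function is expected to be needed.

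Several related theories relax some of these assumptions. The vanishing of a Melnikov-type integral is necessary for persistence in great generality \cite{MY}. Topological degree replaces the simplicity of zeros for nondegenerate cycles \cite{KMN} and nondegenerate families \cite{BLM}, and it also covers degenerate cycles in the plane \cite{HZ,Makarenkov}. Degenerate frequencies of completely integrable systems are treated in \cite{CUM}. Hale and T\'aboas \cite{HT} and Chillingworth and Sbano \cite{CS} analyse normally degenerate families, mainly in corank one and under generic conditions on the perturbation. To our knowledge, no earlier result identifies the orbits of a multi-degree-of-freedom system for which the scalar Melnikov function alone guarantees persistence.

In this paper, we identify those orbits. We replace normality by a topological property of the conservative limit, under which every sign change of the Melnikov function produces a response. This direction is a degree argument in the tradition of \cite{KMN,HZ,Makarenkov}. Our main theorem adds the converse: in an analytic mechanical system, an orbit without this property can be destroyed by a force whose Melnikov function has simple zeros. The proof uses the link between removable zeros and extension problems \cite{ST,CL,FK}. Beyond the degree, there is a second obstruction to removing a zero, of Hopf type, and we use the Hamiltonian structure to dispose of it.

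The destroying force is smooth for each positive value of the perturbation parameter, but its derivatives need not stay bounded as the parameter tends to zero. An example shows that this cannot be avoided. For fully smooth forces, we obtain an explicit characterisation in corank at most one. In higher corank, we only reduce the question to a property of the conservative return map.

We first state the results for single orbits. We then turn to monoharmonic forcing and prove a global version of the energy principle, which makes no assumption on the periodic orbits of finite amplitude. Three examples show the limits of the local theory. The proofs are collected in the appendices.

\section{Setup}
\label{sec:setup}
Let $L(q,\dot q)=\frac12\langle\dot q,\mathbf{M}(q)\dot q\rangle-V(q)$ be a Lagrangian on an open set of $\R^N$, $N\ge2$, with positive definite mass matrix $\mathbf M$ and total energy $H$. We study
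\begin{equation}
\label{eq:mech}
D_t\,\partial_{\dot q}L-\partial_qL=\varepsilon Q(q,\dot q,t;T,\varepsilon),
\end{equation}
where $\varepsilon\ge0$ is small and the force $Q$ is $T$-periodic in $t$. With $x=(q,\dot q)\in\R^n$ and $n=2N$, this becomes
\begin{equation}
\label{eq:sys}
\dot x=f(x)+\varepsilon g(x,t;T,\varepsilon),\qquad g=(0,\mathbf M^{-1}Q).
\end{equation}
We assume at least $f,H\in C^2$ and write $\Phi^t$ for the flow of $f$.

We call the force \emph{admissible} if it is continuous in all its arguments and the initial value problems for (\ref{eq:sys}) have unique solutions. We call it \emph{smooth} if it is $C^\infty$ in all its arguments, including at $\varepsilon=0$. The forces considered in \cite{CH} are admissible. For an admissible force, the solution $x(t;\xi,T,\varepsilon)$ starting from $\xi$ is continuous in all its arguments. By Gronwall's inequality, it equals $\Phi^t(\xi)+O(\varepsilon)$ uniformly on compact sets.

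Let $\cZ$ be a periodic orbit of $f$ with minimal period $\tau>0$. Fix $p\in\cZ$, write $x_0(s)=\Phi^s(p)$, and fix relatively prime positive integers $m$ and $l$. Forces only need to be defined near $\cZ$ and for $T$ near $m\tau/l$. A \emph{response} is a pair $(\xi,T)$ with $x(lT;\xi,T,\varepsilon)=\xi$ for some $\varepsilon>0$. For a compact interval $I$ of phases, possibly a single point, we set
\[
\dist_I(\xi,T)=\dist\big(\xi,x_0(I)\big)+|lT-m\tau|,
\]
and we write $\dist_{\cZ}$ when $I=[0,\tau]$. We say that $\cZ$ \emph{persists in $I$} if there is a response for every small $\varepsilon>0$ such that $\dist_I\to0$ as $\varepsilon\to0$. As in the near-resonance setting of \cite{CH}, the forcing period is one of the unknowns.

The Melnikov function of \cite{CH} is
\begin{equation}
\label{eq:mel}
M^{m:l}(s)=\int_0^{m\tau}\big\langle DH(x_0(t+s)),\,g(x_0(t+s),t;m\tau/l,0)\big\rangle\,dt .
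\end{equation}
It has the periods $\tau$ and $m\tau/l$, and hence also the period $\tau/l$. Along a response, $\int_0^{lT}\langle DH,g\rangle\,dt=0$. Responses can therefore accumulate on $\cZ$ as $\varepsilon\to0$ only at zeros of $M^{m:l}$, as is well known \cite{CH,MY}. Our subject is the converse.

\begin{definition}
\label{def:valid}
The Melnikov criterion is \emph{valid at $\cZ$} if, for every admissible force and all $s_-<s_+$ with $M^{m:l}(s_-)M^{m:l}(s_+)<0$, the orbit $\cZ$ persists in $[s_-,s_+]$. It is \emph{valid for smooth forces} if, for every smooth force and every simple zero $s_0$ of $M^{m:l}$, the orbit $\cZ$ persists in $\{s_0\}$.
\end{definition}
The first property implies the second, as one sees by shrinking $[s_-,s_+]$ to $s_0$.

\section{Resonant perturbation of arbitrary conservative periodic orbits}
\label{sec:main}
Let $\Sigma$ be a Poincar\'e section through $p$, and put $d=n-2$. Since $DH(p)\ne0$, there are coordinates $y=(u,h)\in\R^d\times\R$ on $\Sigma$, centred at $p$, with $h=H-H(p)$. The $m$-th return map of the conservative limit reads
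\begin{equation}
\label{eq:F}
P(u,h)=\big(u+F(u,h),\,h\big),\qquad F:(\R^{d+1},0)\to(\R^d,0).
\end{equation}
We denote its return time by $\mathcal T(y)$, so that $\mathcal T(0)=m\tau$. The zeros of $F$ are the conservative periodic solutions near $\cZ$ with period near $m\tau$. We write $\B_\rho$ and $\Sp_\rho$ for the closed ball and the sphere of radius $\rho$ about the origin.

We call $k=d-\operatorname{rank}DF(0)$ the \emph{corank} of $\cZ$. We have $k=0$ exactly when $f(p)$ and the range of $D\Phi^{m\tau}(p)-\mathrm{Id}$ together span $\ker DH(p)$. This is the $m$-normality of \cite{SM,CH}. We replace it by the following condition, in which $\deg$ is the Brouwer degree \cite{Deimling}.

\begin{definition}
\label{def:ess}
A \emph{probe} is a continuous map $\gamma:\overline{\cD}\to\Sigma$, with $\cD\subset\R^d$ open and bounded, such that $F\circ\gamma$ has no zero on $\partial\cD$. Its degree is $\deg(F\circ\gamma,\cD,0)$. The orbit $\cZ$ is \emph{$m$-essential} if every neighbourhood of $p$ in $\Sigma$ contains the image of a probe of nonzero degree.
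\end{definition}
By Hadamard's lemma, a change of section or coordinates composes $F$ with a diffeomorphism and multiplies it by an invertible matrix function. The definition does not depend on these choices.

An $m$-normal orbit is $m$-essential, because a small disc transverse to $\ker DF(0)$ is a probe of degree $\pm1$. Hence so is any limit of $m$-normal orbits with converging periods, such as a pitchfork point of a backbone curve. The orbit is also $m$-essential if $u=0$ is an isolated fixed point of nonzero index of the return map in its own energy level.

\subsection{Perturbation of an essential orbit}
\begin{theorem}
\label{thm:suff}
If $\cZ$ is $m$-essential, then the Melnikov criterion is valid at $\cZ$. Moreover, whenever $M^{m:l}$ takes both signs, at least two responses that are not time shifts of each other converge to $\cZ$ as $\varepsilon\to0$.
\end{theorem}
The proof is given in Appendix \ref{app:suff}. It does not use the mechanical structure, and applies to any system $\dot x=f+\varepsilon g$ in which $f$ has a first integral $H$ with $DH(p)\neq0$. Compared with Theorem 3.1 of \cite{CH}, the orbit need not be normal, the zero need not be simple and the force need not be differentiable. Whatever the corank, the force enters only through the scalar function (\ref{eq:mel}).

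\subsection{The exact range of validity}
\label{sec:exact}
Suppose now that $\mathbf M$ and $V$ are real-analytic, and choose an analytic section with analytic coordinates. We use the local conic structure of analytic sets \cite{BV,vdD}: for every small $\rho$, the set $\Lambda=F^{-1}(0)\cap\Sp_\rho$ has finitely many connected components $\Lambda_1,\dots,\Lambda_r$, with $r\ge0$, and there is a homeomorphism of $\B_\rho$ that preserves $|y|$, fixes $\Sp_\rho$ pointwise, and maps $F^{-1}(0)\cap\B_\rho$ onto the cone over $\Lambda$.

The zeros of $F$ in $\B_\rho\setminus\{0\}$ thus form $r$ components, which we call \emph{half-branches}. They may have any dimension. The \emph{index} of the $j$-th half-branch is the degree of $F|_{\Sp_\rho}$ on a small neighbourhood of $\Lambda_j$ in the $d$-dimensional sphere $\Sp_\rho$. By homotopy invariance, it does not depend on $\rho$. The indices add up to the degree of a map from $\Sp_\rho$ to $\R^d$, which is zero. A half-branch of normal orbits has index $\pm1$. We can now state our main result.

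\begin{theorem}
\label{thm:main}
For any periodic orbit $\cZ$ of a real-analytic mechanical system, the following are equivalent:
\begin{enumerate}[label=\textit{(\alph*)}]
\item the Melnikov criterion is valid at $\cZ$;
\item $\cZ$ is $m$-essential;
\item at least one half-branch at $\cZ$ has nonzero index.
\end{enumerate}
If these conditions hold, the responses can be chosen with $\dist_{[s_-,s_+]}=O(\varepsilon^\alpha)$, where $\alpha>0$ does not depend on the force.

If they fail, let $\bar M$ be any smooth $\tau/l$-periodic function whose zeros are simple. Then there is an admissible force with $M^{m:l}=\bar M$, and a constant $\delta>0$, such that no response with $\dist_{\cZ}<\delta$ exists for any small $\varepsilon>0$. This force is $C^\infty$ for $\varepsilon>0$ and equals $Q_0+O(\varepsilon)$ uniformly, with $Q_0$ smooth.
\end{theorem}
The proof is given in Appendix \ref{app:main}. The theorem shows that the validity of the criterion does not depend on $l$. It also shows that the criterion is never valid at an orbit with no half-branch. Lying on a smooth backbone curve, on the other hand, is not sufficient, as we will see in section \ref{sec:ex}.

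\subsection{Smooth forces}
We say that the zero of $F$ is \emph{smoothly removable} if there are a ball $\B_\rho$ and maps $\eta_j\to0$ in $C^\infty(\B_\rho,\R^d)$ such that each $F+\eta_j$ has no zero in $\B_\rho$.

\begin{theorem}
\label{thm:smooth}
Let $\cZ$ be a periodic orbit of a $C^\infty$ mechanical system.
\begin{enumerate}[label=\textit{(\roman*)}]
\item The Melnikov criterion is valid for smooth forces if and only if the zero of $F$ is not smoothly removable.
\item If $k\le1$, this holds if and only if $\cZ$ is $m$-essential.
\item If $\cZ$ is $m$-normal, the responses in Theorem \ref{thm:suff} can be chosen with $\dist_{\cZ}=O(\varepsilon)$. If it is not, there are $c>0$ and a smooth force whose Melnikov function has simple zeros, such that all responses satisfy $\dist_{\cZ}\ge c\sqrt\varepsilon$ for small $\varepsilon$.
\end{enumerate}
\end{theorem}
The proof is given in Appendix \ref{app:smooth}. By statement \textit{(iii)}, the $O(\varepsilon)$ conclusion of \cite{CH} characterises normal orbits. Any criterion covering further orbits must therefore give up smooth dependence on $\varepsilon$.

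\begin{remark}
Statement \textit{(ii)} is false for $k=2$, even for polynomial potentials; see section \ref{sec:ex2}. We do not know an explicit test for smooth removability when $k\ge2$. A closely related question for isolated zeros is posed as open by Coffman and Lebl \cite{CL}.
\end{remark}

\section{Monoharmonic forcing along a whole backbone}
\label{sec:global}
Local persistence does not tell us whether a response curve gets through a branch point, or whether it ever reaches resonance. We address these questions for the system
\begin{equation}
\label{eq:mono}
\ddot q+DV(q)=\varepsilon\big(e f_e\cos\Omega t-C(q,\dot q)\big),\qquad \Omega=2\pi/T,
\end{equation}
with $e>0$, $|f_e|=1$ and $m=l=1$. A constant mass matrix has been normalised to the identity. We make two assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item $V\in C^3(\R^N)$, $C\in C^2(\R^{2N},\R^N)$, and there are $c_V,c_D>0$ such that, everywhere,
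\[
\langle DV(q),q\rangle\ge c_V|q|^2,\qquad \langle C(q,\dot q),\dot q\rangle\ge c_D|\dot q|^2 .
\]
\item The eigenvalues $\omega_1^2,\dots,\omega_N^2$ of $K=D^2V(0)$ satisfy $\omega_i/\omega_j\ne r$ and $\omega_i/\omega_j\ne(r+1)/r$ for all $i\ne j$ and all positive integers $r$.
\end{enumerate}
Assumption (A1) implies that $DV(0)=0$, that $C(q,0)=0$ and that $K$ is positive definite. Assumption (A2) involves only the linearised system and allows arbitrary internal resonances at finite amplitude. We call a mode \emph{excited} if its eigenvector is not orthogonal to $f_e$.

For a motion $q$ on $[0,\tau]$, with $\Omega=2\pi/\tau$, we define
\begin{equation}
\label{eq:ABR}
A+\ii B=\Omega\int_0^\tau\langle f_e,q\rangle\,\mathrm e^{\ii\Omega t}dt,\qquad
R=\int_0^\tau\langle C(q,\dot q),\dot q\rangle\,dt,\qquad \Gamma=R/A .
\end{equation}
Let $\mathcal N$ be the set of pairs $(\xi,\tau)$ with $\Phi^\tau(\xi)=\xi$ and $B=0<A$. Each conservative periodic orbit along which $\langle f_e,q\rangle$ has a nonzero first harmonic appears exactly once in $\mathcal N$. On this set, $R$ is the resistance and $\Gamma$ is the ridge function of \cite{CH}.

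A response has \emph{phase lag} $\theta$ if the first harmonic of $\langle f_e,q\rangle$ is a positive multiple of $\cos(\Omega t-\theta)$. In terms of the lag, the Melnikov function is $eA\sin\theta-R$. For an excited mode $j$, let $\mathcal B_j$ be the connected component of $\{(\xi,\tau)\in\mathcal N:\Gamma\le e\}$ that contains the small orbits of the $j$-th Lyapunov family. This set need not be a curve.

\begin{theorem}
\label{thm:global}
Assume (A1) and (A2), let $e>0$, let mode $j$ be excited, and fix a sufficiently small $\theta_0>0$. For every small $\varepsilon>0$, system (\ref{eq:mono}) has a compact connected set $\mathcal C_\varepsilon$ of responses with the following properties.
\begin{enumerate}[label=\textit{(\roman*)}]
\item $\mathcal C_\varepsilon$ contains a response of lag $\theta_0$ that converges to a small orbit of the $j$-th Lyapunov family as $\varepsilon\to0$.
\item The phase lag takes every value in $[\theta_0,\pi-\theta_0]$ on $\mathcal C_\varepsilon$.
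\item Any sequence of responses in $\mathcal C_\varepsilon$, with $\varepsilon\to0$ and lags tending to $\theta$, has a subsequence that converges, up to a time shift, to an orbit in $\mathcal B_j$ with $\Gamma=e\sin\theta$.
\end{enumerate}
In particular, $\mathcal B_j$ contains an orbit with $eA=R$ that is a limit of responses in exact phase quadrature.
\end{theorem}
The proof, given in Appendix \ref{app:global}, uses the global continuation method of Leray--Schauder and Rabinowitz \cite{Rabinowitz}, which was applied to periodic orbits in \cite{AY}. Section 4 of \cite{CH} relates quadrature to ridge orbits that are assumed to exist and to be normal. By Theorem \ref{thm:global}, a ridge orbit exists for every $e$, and a connected set of responses leads to it from small amplitudes. The theorem does not say which branch is followed at a branch point.

\section{Examples}
\label{sec:ex}
Take unit masses, $q=(q_1,z)$ with $z\in\R^{N-1}$, and
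\[
V=\tfrac12q_1^2+\tfrac14q_1^4+W(z),\qquad W(z)=O(|z|^3).
\]
The plane $z=\dot z=0$ carries a hardening backbone curve. Let $\cZ$ be any of its orbits, take $\Sigma\subset\{q_1=0\}$, and set $u=(z,\dot z)$. If $\Xi^t$ is the flow of $X(u)=(\dot z,-DW(z))$, then
\[
F(u,h)=\int_0^{\mathcal T}X(\Xi^tu)\,dt=\Big(\int_0^{\mathcal T}D\Xi^t(u)\,dt\Big)X(u).
\]
The matrix in brackets is invertible near the origin because $DX(0)$ is nilpotent. We may therefore replace $F$ by $(\dot z,DW(z))$. The corank is $N-1$, so no orbit of this backbone curve is normal.

\subsection{Two systems with the same backbone curve}
Let $N=2$. For $W=z^4$, the zero set of $F$ is the $h$-axis and its two half-branches have indices $\pm1$. The Melnikov criterion is thus valid along the whole backbone curve, even for forces that couple the two coordinates.

For $W=z^3$, the backbone curve, the monodromy matrices and the Melnikov functions are unchanged, but both indices vanish. Here the criterion already fails for $Q=(e\cos\Omega t-\dot q_1,\ e\cos\Omega t-\dot z)$. Indeed, $M^{1:1}$ has simple zeros for large $e$. Integrating the second equation of motion along a response, however, gives $\int z^2dt=0$, and $z\equiv0$ does not solve that equation. There is no response at all.

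\subsection{An inessential orbit that survives all smooth forces}
\label{sec:ex2}
Let $N=3$ and $W=z_2^2(z_1^2-z_2^2)$, so that
\[
DW=\big(2z_1z_2^2,\ 2z_2(z_1^2-2z_2^2)\big).
\]
The zero set of $F$ is the $(z_1,h)$-plane. There is a single half-branch, whose index must be zero. By Theorem \ref{thm:main}, $\cZ$ is not $m$-essential and some admissible force destroys it.

Nevertheless, the zero of $F$ is not smoothly removable. Given a $C^1$-small perturbation of $(\dot z,DW)$ on a fixed ball, set $h=0$ and solve the first two equations for $\dot z$. What remains is a $C^1$-small perturbation $(Y_1,Y_2)$ of $DW$ on a fixed disc. On the boundary circle, $Y_2$ has exactly six zeros, all simple. Either $Y_1$ vanishes at one of them, or the winding number of $(Y_1,Y_2)$ is $\frac12\sum\operatorname{sign}(Y_1Y_2')$, where the sum runs over these zeros and the prime is the angular derivative. Each of the four zeros near $z_1^2=2z_2^2$ contributes $-\frac12$. The winding number is therefore at most $-1$, and the disc contains a zero in either case. By Theorem \ref{thm:smooth}, the criterion is valid at $\cZ$ for smooth forces.

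\section{Conclusion}
We have characterised the periodic orbits of analytic mechanical systems at which a sign change of the Melnikov function guarantees a forced response for all admissible forces. They are the orbits that meet a half-branch of nonzero index. Normality governs only the rate $O(\varepsilon)$. For monoharmonic forcing, we have shown that degenerate orbits cannot prevent a response branch from reaching phase quadrature.

Our methods give existence and connectedness, but neither uniqueness nor stability. An explicit characterisation for smooth forces in corank two or more remains open. By section \ref{sec:ex2}, it must involve more than the indices of the half-branches.

\appendix
\section{Proofs of the theorems in section \ref{sec:main}}
\subsection{Preparatory results}
We begin by rewriting the equation for responses. Use the flow-box coordinates $(u,h,\sigma)\mapsto\Phi^\sigma(u,h)$ near $p$. For small $y=(u,h)\in\Sigma$, small $\nu\in\R$ and $s$ in a compact interval, put
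\[
\xi=\Phi^s(y),\qquad lT=\mathcal T(y)+\nu,
\]
and let $(u',h',\sigma')$ be the coordinates of $\Phi^{-s}\big(x(lT;\xi,T,\varepsilon)\big)$. For $\varepsilon=0$, these equal $(u+F(y),h,\nu)$. In general, $h'-h=\varepsilon\mathcal M$, where $\mathcal M=\int_0^{lT}\langle DH,g\rangle\,dt$ is taken along the solution. For $\varepsilon>0$, the pair $(\xi,T)$ is therefore a response exactly when the continuous map
\begin{equation}
\label{eq:G}
\mathcal G_\varepsilon(y,\nu,s)=(u'-u,\ \sigma',\ \mathcal M)=\big(F(y)+O(\varepsilon),\ \nu+O(\varepsilon),\ M^{m:l}(s)+o(1)\big)
\end{equation}
vanishes. The error terms are uniform, and $o(1)$ tends to zero as $(y,\nu,\varepsilon)\to0$.

\begin{lemma}
\label{lem:probe}
Let the force be admissible and let $M^{m:l}(s_-)M^{m:l}(s_+)<0$. There are $c_0,\rho_0>0$ with the following property. If $\gamma$ is a probe of nonzero degree with image in $\B_\rho$, where $\rho\le\rho_0$, and if
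\[
0<c_0\varepsilon<\min\Big\{\rho,\ \min_{\partial\cD}|F\circ\gamma|\Big\},
\]
then there is a response with $\dist_{[s_-,s_+]}\le c_0\rho$.
\end{lemma}
\begin{proof}
On $\cD\times(-\rho,\rho)\times(s_-,s_+)$, join $\mathcal G_\varepsilon(\gamma(\cdot),\nu,s)$ to $(F\circ\gamma,\nu,M^{m:l}(s))$ by the linear homotopy. By (\ref{eq:G}), for large $c_0$ the first component stays nonzero over $\partial\cD$ and the second stays nonzero for $|\nu|=\rho$. For small $\rho_0$, the third stays nonzero for $s=s_\pm$. The degree is therefore $\pm\deg(F\circ\gamma,\cD,0)\ne0$. Hence $\mathcal G_\varepsilon$ has a zero with $|y|,|\nu|\le\rho$, and the bound on the distance follows.
\end{proof}

Next we show that perturbations of $F$ can be produced by mechanical forces, with the Melnikov function prescribed independently.

\begin{proposition}
\label{prop:real}
Let the mechanical system be $C^\infty$, and let $\bar M$ be a smooth $\tau/l$-periodic function whose zeros are simple. There are $\kappa,\rho_*>0$ with the following property. Let $\eta_\varepsilon:\Sigma\to\R^d$ be supported in $\B_{\rho_*}$ and smooth in $(y,\varepsilon)$ for $\varepsilon>0$. Assume that $|D_y\eta_\varepsilon|\le\kappa$ for small $\varepsilon$, and that $\eta_\varepsilon/\varepsilon$ converges uniformly as $\varepsilon\to0$.

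Then there is an admissible force, $C^\infty$ for $\varepsilon>0$ and with $M^{m:l}=\bar M$, such that every response with $\varepsilon$ and $\dist_{\cZ}$ small enough yields a point $y$ with
\[
F(y)+\eta_\varepsilon(y)=0,\qquad |y|=O(\dist_{\cZ}+\varepsilon).
\]
The force is smooth if $\eta_\varepsilon/\varepsilon$ is smooth up to $\varepsilon=0$. It equals $Q_0+O(\varepsilon)$ with $Q_0$ smooth if $\eta_\varepsilon=O(\varepsilon^2)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a map close to the identity.} Let $s_i$ be the finitely many zeros of $\bar M$ in one period. Choose a smooth $\tau$-periodic function $w\ge0$ with $\sum_{j=0}^{l-1}w(s+j\tau/l)=1$ and with $w=1$ near each $s_i$. Let $\mathcal U$ be a small neighbourhood of $\cZ$ on which $DH\neq0$. A partition of unity provides a smooth function $\psi$, compactly supported in $\mathcal U$, such that:
\begin{itemize}
\item $\psi(x_0(s))=w(s)\bar M(s)$;
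\item $\psi=0$ near the points $x_0(s_i+j\tau/l)$ for $1\le j\le l-1$;
\item $\psi(\Phi^{s_i+\sigma}(u,h))=\bar M(s_i+\sigma)$ on a small flow box $\mathcal V_i$ about each $x_0(s_i)$.
\end{itemize}
We take the boxes disjoint, away from the points in the second item, and so short that $\psi$ vanishes in $\mathcal V_i$ only for $\sigma=0$. Let $\zeta(\sigma)$ be a cutoff function with small support and $\zeta(0)=1$. For small $\rho_*$, define
\[
J'_\varepsilon(u,h,\sigma)=\big(u+\zeta(\sigma)\,\eta_\varepsilon(P^{-1}(u,h)),\ h,\ \sigma\big)
\]
in each $\mathcal V_i$, and let $J'_\varepsilon$ be the identity elsewhere. For small $\varepsilon$, this map preserves $H$ and $\psi$. Let $J''_\varepsilon$ move each point $\xi$ along the vector field $DH/|DH|^2$ for the time $\varepsilon\psi(\xi)$, and put $J_\varepsilon=J''_\varepsilon\circ J'_\varepsilon$. Then
\begin{equation}
\label{eq:kick}
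H(J_\varepsilon\xi)=H(\xi)+\varepsilon\psi(\xi),\qquad J_\varepsilon\xi=J'_\varepsilon\xi\quad\text{if }\psi(\xi)=0 .
\end{equation}
The difference $J_\varepsilon-\mathrm{id}$ has compact support in $\mathcal U$ and $C^1$ norm $O(\kappa+\varepsilon)$. Divided by $\varepsilon$, it converges uniformly.

\emph{Step 2: the force.} Fix $0<t_1<m\tau/(2l)$ and a smooth function $\beta$ on $[0,t_1]$ that equals $0$ near $0$ and $1$ near $t_1$. Let $q_0(t;\xi)$ be the position component of $\Phi^t(\xi)$, and set
\[
q(t;\xi)=q_0(t;\xi)+\beta(t)\big[q_0(t;J_\varepsilon\xi)-q_0(t;\xi)\big],\qquad X^t(\xi)=\big(q(t;\xi),\dot q(t;\xi)\big).
\]
The map $\Phi^{-t}\circ X^t$ is the identity outside a compact subset of $\mathcal U$, and it is $O(\kappa+\varepsilon)$-close to the identity in $C^1$. For small $\kappa$ and $\varepsilon$, therefore, $X^t$ is a diffeomorphism from $\mathcal U$ onto $\Phi^t(\mathcal U)$.

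Inserting $q(t;\xi)$ into the left-hand side of (\ref{eq:mech}) gives an expression $\mathcal R(t,\xi,J_\varepsilon\xi-\xi)$. Here $\mathcal R$ is a fixed smooth function, which vanishes when its last argument is zero or when $t$ is near $0$ or $t_1$. For $0\le t\le t_1$, define
\[
Q(X^t(\xi),t;T,\varepsilon)=\varepsilon^{-1}\mathcal R(t,\xi,J_\varepsilon\xi-\xi).
\]
Set $Q=0$ outside $\Phi^t(\mathcal U)$ and for $t_1\le t\le T$, and extend $T$-periodically. This force is $C^\infty$ for $\varepsilon>0$. Since $(X^t)^{-1}=\Phi^{-t}+O(\varepsilon)$, Taylor's formula in the last argument of $\mathcal R$ shows that $Q$ converges uniformly as $\varepsilon\to0$. It also gives the last two claims of the proposition. By construction, the time-$T$ map of (\ref{eq:sys}) is $\Phi^T\circ J_\varepsilon$.

Now add up the energy changes (\ref{eq:kick}) over $l$ iterates starting at $x_0(s)$, with $T=m\tau/l$. Divide by $\varepsilon$ and let $\varepsilon\to0$. Since $m$ and $l$ are relatively prime, we obtain
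\[
M^{m:l}(s)=\sum_{j=0}^{l-1}(w\bar M)(s+jm\tau/l)=\bar M(s).
\]

\emph{Step 3: the responses.} Consider a response with $\varepsilon$ and $\dist_{\cZ}$ small. Its phase is close to a zero of $\bar M$. After a time shift by a multiple of $T$, its initial point $\xi$ is then close to some $x_0(s_i)$, and $J_\varepsilon$ is the identity at the other $l-1$ iterates. By (\ref{eq:kick}), periodicity forces $\psi(\xi)=0$. Thus $\xi=\Phi^{s_i}(\tilde y)$ with $\tilde y\in\Sigma$ and $|\tilde y|=O(\dist_{\cZ}+\varepsilon)$, and
\[
J_\varepsilon\xi=\Phi^{s_i}(y),\qquad y=\tilde y+\big(\eta_\varepsilon(P^{-1}\tilde y),0\big).
\]
Periodicity also gives $\Phi^{lT}(y)=\tilde y$, that is, $\tilde y=P(y)$. Hence $F(y)+\eta_\varepsilon(y)=0$.
\end{proof}

The Hamiltonian structure enters through the following reduction, which combines a generating function with a Legendre transform.

\begin{lemma}
\label{lem:grad}
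For a $C^\infty$ (resp.\ analytic) mechanical system, there are $C^\infty$ (resp.\ analytic) coordinates $(a,v,\lambda)\in\R^{d-k}\times\R^k\times\R$ on $\Sigma$, an invertible matrix function $\cA$ and a function $\phi(v,\lambda)$ of the same class such that
\begin{equation}
\label{eq:red}
F=\cA\cdot\big(a,\Psi(v,\lambda)\big),\qquad\Psi=\nabla_v\phi,\qquad D\Psi(0)=0 .
\end{equation}
If $\Psi$ has probes of nonzero degree in every neighbourhood of the origin, then $\cZ$ is $m$-essential.
\end{lemma}
\begin{proof}
By the Hamiltonian flow-box theorem \cite{MO}, we may choose $u=(u_1,u_2)$ so that the return map $(u_1,u_2)\mapsto(u_1',u_2')$ preserves $du_1\wedge du_2$ for each $h$. There is a Lagrangian subspace transverse both to $\{u_2=0\}$ and to its image under the linearised return map. After a linear symplectic change, this subspace is $\{u_1=0\}$, so that $\partial u_1'/\partial u_1$ is invertible. Then $w=(u_1',u_2)$ and $h$ are coordinates on $\Sigma$. For fixed $h$, the form
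\[
(u_2'-u_2)\cdot du_1'-(u_1'-u_1)\cdot du_2
\]
is closed, and hence equals $d_wS$ for a function $S(w,h)$. Thus $F$ is a constant invertible matrix times $\nabla_wS$.

Split $w=(w_1,v)$ linearly so that $D^2_{ww}S(0)$ is block diagonal, with an invertible $w_1$-block and a zero $v$-block. Put $a=\nabla_{w_1}S$. Then $(a,v,h)$ are coordinates, and we define $\phi=S|_{a=0}$. On $\{a=0\}$ we have $\nabla_vS=\nabla_v\phi$. By Hadamard's lemma, $\nabla_wS$ is therefore a unipotent matrix function times $(a,\nabla_v\phi)$. Moreover, $D^2_{vv}\phi(0)=0$. If also $\partial_h\nabla_v\phi(0)=0$, we obtain (\ref{eq:red}) with $\lambda=h$.

Otherwise, a linear change of $v=(v_1,v')$ gives $\partial_h\nabla_v\phi(0)=(1,0,\dots,0)$. Subtracting a multiple of $h$, we may assume $\partial_h\phi(0)=0$. Put $a'=\partial_{v_1}\phi$ and $\lambda=\partial_h\phi$. At the origin, $da'=dh$ and $d\lambda=dv_1+\partial^2_{hh}\phi\,dh$, so $(a',v',\lambda)$ can replace $(v,h)$ as coordinates. The function $\tilde\phi=(\phi-h\lambda)|_{a'=0}$ satisfies
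\[
d\tilde\phi=\nabla_{v'}\phi\cdot dv'-h\,d\lambda .
\]
Hence $\nabla_{v'}\tilde\phi=\nabla_{v'}\phi$ on $\{a'=0\}$, and this map has zero derivative at the origin. Hadamard's lemma now gives (\ref{eq:red}) with $(a,a')$, $v'$ and $\tilde\phi$ in place of $a$, $v$ and $\phi$. In both cases, comparing ranks in (\ref{eq:red}) shows that $v$ has dimension $k$.

Finally, the product of a small $a$-ball with a probe for $\Psi$ is a probe for $F$ with the same degree up to sign.
\end{proof}

An isolated zero of a map $\R^{k+1}\to\R^k$ defines a class in $\pi_k(S^{k-1})$. This class can be nonzero, as for the Hopf map $\R^4\to\R^3$, and the zero then survives all small perturbations although there is no half-branch. The next lemma excludes this for gradients, by a deformation argument of the kind used in Morse and Conley theory.

\begin{lemma}
\label{lem:isol}
Let $\phi(v,\lambda)$ be smooth near $0\in\R^k\times\R$, and let the origin be an isolated zero of $\nabla_v\phi$ in $\R^{k+1}$. Then the restriction of $\nabla_v\phi$ to a small sphere is null-homotopic in $\R^k\setminus\{0\}$.
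\end{lemma}
\begin{proof}
Write $\phi_\lambda=\phi(\cdot,\lambda)$. Choose $r>0$ such that the origin is the only zero with $|v|\le3r$ and $|\lambda|\le r$. Let $c>0$ be a lower bound for $|\nabla\phi_\lambda(v)|$ on $r/2\le|v|\le2r$, $|\lambda|\le r$, and put $\ell=cr/2$. Choose $0<\lambda_0\le r$ such that
\begin{equation}
\label{eq:close}
|\phi_\lambda(v)-\phi_{\lambda_0}(v)|<\ell/2\qquad\text{for }|v|\le3r,\ |\lambda|\le\lambda_0 .
\end{equation}
Let $\Theta_\lambda^t$ be the flow of $-\beta\nabla\phi_\lambda$, where $\beta(v)\ge0$ is a cutoff function that equals $1$ for $|v|\le2r$ and is supported in $|v|<3r$. Call the decrease of $\phi_\lambda$ along a trajectory its \emph{loss}. A trajectory that covers a distance $r/2$ within the annulus $r/2\le|v|\le2r$ loses at least $\ell$.

There is a time $t_*$ by which every trajectory has lost at least $\ell$, provided that it starts in
\[
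\mathcal E=\{|v|=r,\ |\lambda|\le\lambda_0\}\cup\{|v|\le3r/2,\ |\lambda|=\lambda_0\}.
\]
Indeed, a trajectory from the first set either leaves the annulus, or stays in it and loses at a rate of at least $c^2$. A trajectory from the second set either reaches $|v|=2r$, or stays in $|v|\le2r$, where $\nabla\phi_{\pm\lambda_0}$ is bounded away from zero.

Consider the cylinder $\mathcal Y=\{|v|\le r,\ |\lambda|\le\lambda_0\}$, whose boundary lies in $\mathcal E$. For $(v,\lambda)\in\mathcal Y$, put $v'=\Theta_\lambda^{t_*}v$ and $v''_t=\Theta_{\lambda_0}^tv'$, and let $\ell_1,\ell_2\ge0$ be the losses on these two legs. Applying (\ref{eq:close}) twice gives $\phi_\lambda(v''_t)<\phi_\lambda(v)+\ell-\ell_1-\ell_2$. Therefore
\begin{equation}
\label{eq:loss}
v''_t\neq v\qquad\text{whenever }\ell_1+\ell_2\ge\ell .
\end{equation}

On $\partial\mathcal Y$, the maps $(v-\Theta_\lambda^tv)/t$ with $0<t\le t_*$ have no zero, because $\phi_\lambda$ decreases strictly. They tend to $\nabla_v\phi$ as $t\to0$. Hence $\nabla_v\phi$ is homotopic on $\partial\mathcal Y$ to $v-v'$. Since $\ell_1\ge\ell$ on $\partial\mathcal Y$, by (\ref{eq:loss}) it is also homotopic to $v-v''_{t_*}$. This last map has no zero anywhere in $\mathcal Y$: if $|v'|>3r/2$ then $\ell_1\ge\ell$, and otherwise $(v',\lambda_0)\in\mathcal E$ and $\ell_2\ge\ell$. Thus $\nabla_v\phi$ is null-homotopic on $\partial\mathcal Y$, and by radial deformation also on small spheres.
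\end{proof}

In the last lemma, half-branches and indices are defined as in section \ref{sec:exact}.

\begin{lemma}
\label{lem:remove}
Let $\Psi:(\R^{k+1},0)\to(\R^k,0)$ be analytic, with $k\ge2$, and let all its half-branches have index zero. If there is no half-branch, assume that $\Psi$ is null-homotopic on small spheres. Then, for every small $\rho$ and every neighbourhood $\mathcal W$ of $\Psi^{-1}(0)\cap\B_\rho$ in $\B_\rho$, there is a continuous map $G:\B_\rho\to\R^k\setminus\{0\}$ that equals $\Psi$ outside $\mathcal W$.
\end{lemma}
\begin{proof}
If there is no half-branch, use the null-homotopy to redefine $\Psi$ in a small ball contained in $\mathcal W$. If $\Psi\equiv0$, take $G$ constant. In the remaining case, the conic structure and a rescaling allow us to assume that $\Psi$ is a continuous map on $\B_1$ whose zero set is the cone over $\Lambda_1\cup\dots\cup\Lambda_r\subsetneq\Sp_1$, with $r\ge1$.

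Choose $0<\varrho<1$ with $\B_\varrho\subset\mathcal W$. Then choose disjoint, compact, connected neighbourhoods $U_j$ of $\Lambda_j$ in $\Sp_1$, with smooth nonempty boundaries, such that $[\varrho,1]\,U_j\subset\mathcal W$. Put $G=\Psi$ on the closure of the complement of $\B_\varrho\cup\bigcup_j[\varrho,1]\,U_j$.

The degree of $\Psi$ on $\varrho U_j$ is the index of the $j$-th half-branch, and so it is zero. We use Hopf's extension theorem \cite[Ch.~5]{Hirsch}: a map from the boundary of a compact, connected, oriented $k$-manifold to $S^{k-1}$ extends over the manifold if its degree is zero. This extends $G$ without zeros over each $\varrho U_j$, so that $G$ is now defined on all of $\Sp_\varrho$.

By changing $G$ inside a small disc in the interior of $\varrho U_1$, we can add any element of $\pi_k(\R^k\setminus\{0\})$ to the class of $G|_{\Sp_\varrho}$. We make this class zero and extend $G$ without zeros over $\B_\varrho$. Finally, $[\varrho,1]\,U_j$ retracts onto $\varrho U_j\cup[\varrho,1]\,\partial U_j$, where $G$ is already defined. Composing with these retractions completes the extension.
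\end{proof}

\subsection{Proof of Theorem \ref{thm:suff}}
\label{app:suff}
\begin{proof}
For every small $\rho$, the ball $\B_\rho$ contains a probe of nonzero degree. Lemma \ref{lem:probe} then gives responses with $\dist_{[s_-,s_+]}\le c_0\rho$ for all $\varepsilon$ below a positive threshold that depends on $\rho$. Letting $\rho$ tend to zero slowly enough with $\varepsilon$ proves persistence.

If $M^{m:l}$ takes both signs, we may choose $s_-<s_+<s_-+\tau/l$. Then $\cZ$ persists both in $[s_-,s_+]$ and in $[s_+,s_-+\tau/l]$. The limiting phases are zeros of $M^{m:l}$, so they lie in the interiors of these intervals. A time shift by a multiple of $T$ changes a limiting phase by a multiple of $\tau/l$. The two responses are therefore distinct, modulo such shifts, for small $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}
\begin{proof}
\emph{(c) implies (b) and the H\"older bound.} Let $\mathcal K$ be the zero set of $F$ in a fixed small ball, and let $\mathcal K_j$ be a half-branch of nonzero index. Since the indices add up to zero, there is at least one other half-branch. For small $\rho$, put
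\[
\cD_\rho=\{y\in\Sp_\rho:\ \dist(y,\mathcal K_j)<\dist(y,\mathcal K\setminus\mathcal K_j)\}.
\]
This is an open neighbourhood of $\mathcal K_j\cap\Sp_\rho$ in $\Sp_\rho$, and its closure contains no other zero of $F$. Through stereographic projection, it defines a probe of nonzero degree. This proves \textit{(b)}.

The function $\rho\mapsto\min_{\partial\cD_\rho}|F|$ is positive, bounded and subanalytic. By the \L ojasiewicz inequality \cite{BM}, such a function is at least $c\rho^{1/\alpha}$ for small $\rho$, with some $c>0$ and $0<\alpha\le1$. Lemma \ref{lem:probe}, with $\rho$ a large multiple of $\varepsilon^\alpha$, gives the bound.

\emph{(b) implies (c).} Suppose that all indices vanish. Then Lemma \ref{lem:remove} applies to $F$. Indeed, $d\ge2$, and by the proof of Lemma \ref{lem:grad}, $F$ is an invertible matrix function times $\nabla_wS$, so Lemma \ref{lem:isol} covers the case without half-branches. Given a probe $\gamma$ in $\B_\rho$, take $\mathcal W=\B_\rho\setminus\gamma(\partial\cD)$. The map $G\circ\gamma$ has no zero and equals $F\circ\gamma$ on $\partial\cD$. Hence every probe in $\B_\rho$ has degree zero.

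\emph{(b) implies (a).} This is Theorem \ref{thm:suff}.

\emph{If (b) fails, the force in the last paragraph of the theorem exists.} This also shows that \textit{(a)} fails. By Proposition \ref{prop:real}, it suffices to find maps $\eta_\varepsilon=O(\varepsilon^2)$ as in that proposition such that $F+\eta_\varepsilon$ has no zero in a fixed neighbourhood of the origin. We use the reduced form (\ref{eq:red}). Since \textit{(b)} fails, we have $k\ge1$, and all probes for $\Psi$ near the origin have degree zero.

If $k=1$, a segment joining two points where $\Psi$ has opposite signs would be a probe of degree $\pm1$. Hence $\pm\Psi\ge0$ near the origin for one choice of sign. With this sign and a cutoff function $\zeta$ equal to $1$ near the origin, we take
\begin{equation}
\label{eq:k1}
\eta_\varepsilon=\pm\varepsilon^2\zeta\,\cA\cdot(0,1).
\end{equation}

Let $k\ge2$. A half-branch of $\Psi$ with nonzero index would provide probes of nonzero degree, as above. By Lemma \ref{lem:isol}, the assumptions of Lemma \ref{lem:remove} therefore hold for $\Psi$. Fix a small $\rho$. We first construct maps $G_\delta:\B_\rho\to\R^k\setminus\{0\}$, depending continuously on small $\delta>0$, such that $G_\delta=\Psi$ where $|\Psi|\ge\delta$.

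An analytic function has finitely many critical values on a compact set. Hence there is $\delta_0>0$ such that neither $|\Psi|^2$ on $\B_\rho$ nor its restriction to $\Sp_\rho$ has a critical value in $(0,\delta_0^2]$. By Ehresmann's fibration theorem, $\{0<|\Psi|\le\delta_0\}\cap\B_\rho$ is a product with $|\Psi|$ as its second coordinate. Let $G$ be given by Lemma \ref{lem:remove} for $\mathcal W=\{|\Psi|<\delta_0\}$. For $\delta<\delta_0$, let $\ell_\delta$ be the continuous function that is the identity outside $(\delta/4,\delta)$, equals $\delta_0$ at $\delta/2$, and is affine in between. Let $r_\delta:\B_\rho\to\B_\rho$ move each level $|\Psi|=c$ to the level $\ell_\delta(c)$ along the product structure, fixing all points with $|\Psi|\notin(\delta/4,\delta)$. Then
\[
G_\delta=\begin{cases}\Psi\circ r_\delta&\text{where }|\Psi|\ge\delta/2,\\ G\circ r_\delta&\text{where }|\Psi|\le\delta/2\end{cases}
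\]
has the required properties. The two formulae agree where $|\Psi|=\delta/2$ because $G=\Psi$ on the level $\delta_0$.

Choose $\tilde G_\delta$, smooth in $(v,\lambda,\delta)$, with $|\tilde G_\delta-G_\delta|<|G_\delta|$ pointwise. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $\iota(\delta)>0$ be smooth and so small that $\iota(\delta)\|\tilde G_\delta\|_{C^1(\B_\rho)}\le\delta$. Define
\[
\Psi_\delta=\chi(|\Psi|/\delta)\,\Psi+\iota(\delta)\,\tilde G_\delta .
\]
Wherever the first term is nonzero, $\Psi=G_\delta$. Thus $\langle\Psi_\delta,G_\delta\rangle>0$ on $\B_\rho$, and $\Psi_\delta$ has no zero. Since $D\Psi(0)=0$, we also have
\[
|\Psi_\delta-\Psi|\le3\delta,\qquad |D(\Psi_\delta-\Psi)|\le(1+2\max|\chi'|)\,|D\Psi|+\delta\le c_1\rho+\delta ,
\]
with $c_1$ independent of $\rho$ and $\delta$. Finally, let $\zeta$ be a cutoff function with values in $[0,1]$, supported in $|(a,v,\lambda)|<\rho$ and equal to $1$ near the origin. Put
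\[
\eta_\varepsilon=\zeta\,\cA\cdot(0,\Psi_{\varepsilon^2}-\Psi).
\]
Then $\eta_\varepsilon=O(\varepsilon^2)$ and $|D\eta_\varepsilon|\le c_2\rho+O(\varepsilon^2)$, with $c_2$ independent of $\rho$. If $\rho$ was fixed small enough, Proposition \ref{prop:real} applies. Where $\zeta=1$, the map $F+\eta_\varepsilon=\cA\cdot(a,\Psi_{\varepsilon^2})$ has no zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
\label{app:smooth}
\begin{proof}
We apply Proposition \ref{prop:real} throughout with $\bar M(s)=\sin(2\pi ls/\tau)$.

\textit{(i)} For a smooth force, the map (\ref{eq:G}) is smooth in all variables. Near a simple zero $s_0$, the implicit function theorem solves its last two components for $(\nu,s)$ in terms of $(y,\varepsilon)$. The remaining equation is $F(y)+\varepsilon F_1(y,\varepsilon)=0$ with $F_1$ smooth. If the zero of $F$ is not smoothly removable, this equation has a solution in any given ball $\B_\rho$ for all small $\varepsilon$. Hence $\cZ$ persists in $\{s_0\}$.

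Conversely, let the maps $\eta_j$ remove the zero. Multiply them by a cutoff function that is supported in $\B_{\rho_*}$ and equals $1$ near the origin. Passing to a subsequence, we may assume $\|\eta_j\|_{C^j}\le\varepsilon_j^j$, where $\varepsilon_j=4^{-j}$. Let $b$ be smooth and supported in $(1/2,2)$, with $b(1)=1$. Then $\eta_\varepsilon=\sum_jb(\varepsilon/\varepsilon_j)\eta_j$ is smooth and flat at $\varepsilon=0$. Proposition \ref{prop:real} gives a smooth force that has no response near $\cZ$ for $\varepsilon=\varepsilon_j$ and large $j$.

\textit{(ii)} If $\cZ$ is $m$-essential, Theorem \ref{thm:suff} applies. If it is not, then $k=1$. The argument leading to (\ref{eq:k1}) does not use analyticity, and it shows that the zero is smoothly removable.

\textit{(iii)} If $k=0$, the disc of radius $\rho$ in a complement of $\ker DF(0)$ is a probe of degree $\pm1$, with $|F|\ge c\rho$ on its boundary. Apply Lemma \ref{lem:probe} with $\rho$ a large multiple of $\varepsilon$. If $k\ge1$, let $\mathbf n$ be a unit vector orthogonal to the range of $DF(0)$, and take $\eta_\varepsilon=\varepsilon\zeta\mathbf n$ with $\zeta$ as in (\ref{eq:k1}). Any small zero $y$ of $F+\eta_\varepsilon$ satisfies $\varepsilon=|\langle F(y),\mathbf n\rangle|=O(|y|^2)$. The claim follows from Proposition \ref{prop:real}.
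\end{proof}

\section{Proof of Theorem \ref{thm:global}}
\label{app:global}
We shift time so that the lag appears in the forcing. As is customary in the continuation of conservative orbits \cite{SM,MA}, we also add an unfolding parameter $\mu$:
\begin{equation}
\label{eq:unf}
\ddot q+DV(q)=\varepsilon\big(ef_e\cos(\Omega t+\theta)-C(q,\dot q)\big)-\mu f_e\sin\Omega t,\qquad\Omega=2\pi/\tau .
\end{equation}
By (A1), solutions exist for all $t\ge0$. Evaluating (\ref{eq:ABR}) along the solution $x(t)$ that starts from $\xi$, we obtain the $C^1$ map
\[
\mathcal H(\xi,\mu,\tau;\theta,\varepsilon)=\big(x(\tau)-\xi,\ R-eA\sin\theta,\ B\big)\in\R^{n+2}.
\]
For a $\tau$-periodic solution with $B=0$, the energy balance reads
\begin{equation}
\label{eq:bal}
\varepsilon(eA\sin\theta-R)+\mu A=0 .
\end{equation}
Every zero of $\mathcal H$ with $A>0$ therefore has $\mu=0$. For $\varepsilon>0$, it is a time shift of a response with lag $\theta$. For $\varepsilon=0$, it is a point of $\mathcal N$ with $\Gamma=e\sin\theta$.

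\begin{lemma}
\label{lem:lyap}
For each excited mode $i$, the small orbits of its Lyapunov family form a $C^1$ curve in $\mathcal N$, parametrised by $A=\rho\in(0,\rho_0)$. Along this curve, $d\Gamma/d\rho>0$, and $\Gamma\to0$ as $\rho\to0$. At a point of the curve with $\Gamma=e\sin\theta$, the Jacobian determinant of $\mathcal H(\cdot\,;\theta,0)$ is nonzero, and its sign does not depend on $i$.
\end{lemma}
\begin{proof}
Set $\varepsilon=0$ and consider first $\mathcal H^\flat=(x(\tau)-\xi,A,B)$. Rescale $q$, $\xi$ and $\mu$ by $\rho$. This replaces $DV(q)$ by $DV(\rho q)/\rho$, which is $C^1$ in $(q,\rho)$ and equals $Kq$ at $\rho=0$. We solve the rescaled equation $\mathcal H^\flat=(0,1,0)$.

At $\rho=0$, use modal coordinates $z_r=q_r+\ii\dot q_r/\omega_r$. Let $b_r$ be the modal components of $f_e$, with the sign of the $i$-th eigenvector chosen so that $b_i>0$. Then
\[
\dot z_r=-\ii\omega_rz_r-\ii\mu(b_r/\omega_r)\sin\Omega t .
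\]
A solution is given by $\tau=2\pi/\omega_i$, $\mu=0$, $z_i(0)=1/(\pi b_i)$ and $z_r(0)=0$ for $r\ne i$. With $\delta z_r$ the variation of $z_r(0)$, the linearisation of $\mathcal H^\flat$ at this solution is
\begin{align*}
\delta\big(z_i(\tau)-z_i(0)\big)&=\frac{\pi b_i}{\omega_i^2}\,\delta\mu-\ii\frac{\omega_i}{\pi b_i}\,\delta\tau,\\
\delta\big(z_r(\tau)-z_r(0)\big)&=(\mathrm e^{-\ii\omega_r\tau}-1)\,\delta z_r+(\text{a term in }\delta\mu),\qquad r\ne i,\\
\delta(A+\ii B)&=\pi b_i\,\delta z_i+(\text{terms in }\delta\mu,\ \delta\tau\text{ and }\delta z_r,\ r\neq i).
\end{align*}
This matrix is block triangular with real $2\times2$ blocks. The first diagonal block has negative determinant. The others are multiplications by complex numbers, which are nonzero by (A2). Permuting pairs of rows or columns does not change the sign, so the determinant is negative for every $i$.

The implicit function theorem now gives a locally unique $C^1$ curve of solutions, and (\ref{eq:bal}) shows that $\mu=0$ on it. Along this curve, $R=\rho^2\bar R(\rho)$, where $\bar R$ is $C^1$ and $\bar R(0)>0$ by (A1). Thus $\Gamma=\rho\bar R(\rho)$ has the stated properties.

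Where $\Gamma=e\sin\theta$, the Jacobian matrix of $\mathcal H$ is obtained from that of $\mathcal H^\flat$ by replacing the row $dA$ with $A\,d\Gamma$. The common kernel of the other rows is the tangent line of the curve. On this line, $A\,d\Gamma$ is a positive multiple of $dA$. The two determinants therefore have the same sign.
\end{proof}

\begin{lemma}
\label{lem:comp}
Every sequence in $\mathcal N$ with $\Gamma\le e$ has a subsequence that either converges in $\mathcal N$, or lies on one of the curves of Lemma \ref{lem:lyap} with $\rho\to0$.
\end{lemma}
\begin{proof}
Let $q$ be an orbit in $\mathcal N$ with $R\le eA$, and let $\|\cdot\|$ be the norm of $L^2(0,\tau)$. We write $\lesssim$ for inequalities with constants independent of the orbit. Multiplying the equation of motion by $q$ and integrating gives $\|\dot q\|^2\ge c_V\|q\|^2$. The Cauchy--Schwarz inequality, before and after an integration by parts, gives $A\le\sqrt{\pi\Omega}\,\|q\|$ and $A\le\sqrt{\tau/2}\,\|\dot q\|$. Since $c_D\|\dot q\|^2\le R\le eA$, we find
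\[
\|q\|^2+\|\dot q\|^2\lesssim\min\{\Omega,\tau\}.
\]
Hence $\max|q|^2\le\|q\|^2/\tau+2\|q\|\|\dot q\|\lesssim1$ and $\min|\dot q|^2\le\|\dot q\|^2/\tau\lesssim1$. By conservation of energy, all these orbits lie in a bounded set.

Next we bound the frequency. The velocity is not identically zero, has mean zero, and satisfies $\dddot q=-D^2V(q)\dot q$. Wirtinger's inequality gives $\Omega^2\|\dot q\|^2\le\|\ddot q\|^2\lesssim\|\dot q\|^2$, so $\Omega\lesssim1$. The vector $\hat q=\Omega\int_0^\tau q\,\mathrm e^{\ii\Omega t}dt$ satisfies $A=\sum_ib_i\hat q_i$ in modal components, and
\begin{equation}
\label{eq:harm}
(K-\Omega^2)\,\hat q=-\Omega\int_0^\tau\big(DV(q)-Kq\big)\,\mathrm e^{\ii\Omega t}dt .
\end{equation}
For $\Omega\le\frac12\min_i\omega_i$, this yields $A\lesssim\Omega\|q\|^2\lesssim\Omega R\lesssim\Omega A$. Thus $\Omega$ is also bounded away from zero.

A subsequence therefore converges to a periodic solution $(\xi_*,\tau_*)$ with $B=0\le A$ and $R\le eA$. If $A>0$, the limit lies in $\mathcal N$. Otherwise $R=0$, and so $\xi_*=0$.

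In the latter case, $q/|\xi|$ converges in $C^1$, along a further subsequence, to a nonzero $\tau_*$-periodic solution $\bar q$ of the linearised system. Consequently $A\ge R/e\gtrsim|\xi|^2$. With $\Omega_*=2\pi/\tau_*$, the right-hand side of (\ref{eq:harm}) divided by $|\xi|^2$ converges to
\[
-\frac{\Omega_*}{2}\int_0^{\tau_*}D^3V(0)[\bar q,\bar q]\,\mathrm e^{\ii\Omega_*t}dt .
\]
The function $\bar q$ contains only harmonics $r\ge1$ for which $r\Omega_*$ is a natural frequency. By (A2), no two of these integers are consecutive, so the integral vanishes. Hence $(\omega_i^2-\Omega^2)\hat q_i=o(|\xi|^2)$ for every $i$. This contradicts $A\gtrsim|\xi|^2$ unless $\Omega_*=\omega_i$ for an excited mode $i$.

By (A2), $\bar q$ is then an oscillation in mode $i$ alone, and $A/|\xi|$ has a positive limit. It follows that $(\xi/A,\tau)$ converges to the solution at $\rho=0$ used in the proof of Lemma \ref{lem:lyap}. By the local uniqueness there, the subsequence eventually lies on the $i$-th curve.
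\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We have $\Gamma>0$ on $\mathcal N$. By the two lemmas, for small $\theta_0$ the level set $\Gamma=e\sin\theta_0$ in $\mathcal N$ therefore consists of exactly one point $p_i$ on the curve of each excited mode. Moreover, the set
\[
\{(\xi,0,\tau):\ (\xi,\tau)\in\mathcal N,\ e\sin\theta_0\le\Gamma\le e\}
\]
is compact. Let $\mathcal O$ be a bounded open neighbourhood of it, on whose closure $\tau>0$ and $A>0$ for all $\theta$ and all small $\varepsilon$. Let $\mathcal S_\varepsilon$ be the zero set of $\mathcal H(\cdot\,;\cdot,\varepsilon)$ in $\overline{\mathcal O}\times[\theta_0,\pi-\theta_0]$.

The set $\mathcal S_0$ has no point over $\partial\mathcal O$, and by compactness neither has $\mathcal S_\varepsilon$ for small $\varepsilon$. By Lemma \ref{lem:lyap} and the implicit function theorem, the slice of $\mathcal S_\varepsilon$ at $\theta_0$ consists of one nondegenerate zero $p_i^\varepsilon$ near each $p_i$. All these zeros have Jacobian determinants of the same sign.

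Let $\mathcal C_\varepsilon$ be the connected component of $\mathcal S_\varepsilon$ that contains $p_j^\varepsilon$. This gives \textit{(i)}. Suppose that $\mathcal C_\varepsilon$ does not reach $\theta=\pi-\theta_0$. In a compact metric space, a component that misses a closed set is contained in an open and closed subset that also misses it. Thus there is an open and closed set $\mathcal S'\subset\mathcal S_\varepsilon$ that contains $\mathcal C_\varepsilon$ and has an empty slice at $\pi-\theta_0$. Apply the generalised homotopy invariance of the degree \cite{Deimling} to a neighbourhood that isolates $\mathcal S'$ from the rest of $\mathcal S_\varepsilon$. It shows that the Jacobian signs of the points $p_i^\varepsilon\in\mathcal S'$ add up to zero. This is impossible, because these signs are equal and $p_j^\varepsilon\in\mathcal S'$. Connectedness now gives \textit{(ii)}.

For \textit{(iii)}, pass to a subsequence along which the given responses converge and the sets $\mathcal C_\varepsilon$ converge in the Hausdorff metric. The limit is a connected subset of $\mathcal S_0$ that contains $p_j$. Its projection to $\mathcal N$ therefore lies in $\mathcal B_j$, and each of its points satisfies $\Gamma=e\sin\theta$. The last statement of the theorem is the case $\theta=\pi/2$.
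\end{proof}

\end{document}
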